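\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\mathrm{div}_x}
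\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Convexity in compressible flows past an obstacle]
{Convexity and the statistical limit of compressible flows past an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Feireisl and Hofmanov\'a on statistical
vanishing viscosity limits of compressible flows outside a convex body.
\begin{itemize}
\item A limit that is statistically equivalent to a solution of the stochastic
Euler system is carried by weak solutions of the deterministic one, and the
viscous flows S--converge.
\item A limit whose barycenter solves the Euler system is a Dirac mass, and the
convergence is strong.
\end{itemize}
The proof applies Fatou's lemma for measures to a few convex functionals. It
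needs no defect measures, no Skorokhod representation, and no earlier convergence
theorem for the Euler system.
\end{abstract}

\maketitle

\section{Introduction}
\label{i}

Random forcing often stands in for the boundary effects that generate
turbulence, see Yakhot and Orszag \cite{YO}. Feireisl and Hofmanov\'a \cite{FH}
tested this idea on compressible flow past a convex body. They found that if a
randomly forced Euler system reproduces a few mean values of the inviscid limit,
then that limit already solves the Euler system with no force at all. The
purpose of this note is to prove their theorem by a shorter and more elementary
route.

Let $B \subset \R^d$, $d = 2,3$, be compact and convex, possibly empty, and let
$Q = \R^d \setminus B$. For $\ep_n \searrow 0$, let $(\vr_n, \vu_n)$ be weak
solutions in $(0,T) \times Q$ of the \emph{Navier--Stokes system}
\begin{equation} \label{NS}
\begin{split}
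\partial_t \vr_n + \Div (\vr_n \vu_n) &= 0, \\
\partial_t (\vr_n \vu_n) + \Div (\vr_n \vu_n \otimes \vu_n) + \Grad p(\vr_n)
&= \ep_n \Div \mathbb{S}(\Grad \vu_n),
\end{split}
\end{equation}
where $p(\vr) = a \vr^\gamma$, $a > 0$, $\gamma > 1$, and
\[
\mathbb{S}(\Grad \vu) = \mu \Big( \Grad \vu + \Grad^t \vu - \frac{2}{d} \Div \vu \, \I \Big)
+ \lambda \Div \vu \, \I, \quad \mu > 0, \ \lambda \geq 0.
\]
We write $\vm = \vr \vu$, $U = (\vr, \vm)$, $P = p/(\gamma - 1)$, and
$q = 2\gamma/(\gamma + 1) \in (1, \gamma)$. The far field is given by a constant
$\vr_\infty > 0$ and a smooth field $\vu_\infty(x)$ on $\R^d$ that is constant
for large $|x|$. With the relative energy
\[
E(U \,|\, \vr_\infty, \vu_\infty) = \tfrac12 \vr |\vu - \vu_\infty|^2
+ P(\vr) - P'(\vr_\infty)(\vr - \vr_\infty) - P(\vr_\infty),
\]
we set
\[
M_n = \sup_{0 \leq t \leq T} \int_Q E(U_n \,|\, \vr_\infty, \vu_\infty) \dx
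+ \ep_n \int_0^T \!\! \int_Q \mathbb{S}(\Grad \vu_n) : \Grad \vu_n \dx \dt .
\]
As in \cite{FH}, these numbers are assumed throughout to be bounded on average:
\begin{equation} \label{bound}
\frac1N \sum_{n=1}^N M_n \leq \Ov{M} \quad \text{for all } N.
\end{equation}
A \emph{statistical limit} is a Borel probability measure $\cV$ on the
trajectory space
\[
\cT = C_{\rm weak}\big([0,T]; L^\gamma_{\rm loc}(Q) \times L^q_{\rm loc}(Q; \R^d)\big)
\]
such that, for some $N_k \to \infty$,
\begin{equation} \label{narrow}
\frac{1}{N_k} \sum_{n=1}^{N_k} \delta_{U_n} \to \cV \quad \text{narrowly.}
\end{equation}

\begin{Definition}[Statistical equivalence, \cite{FH}] \label{D1}
Two laws on $\cT$, or processes with these laws, are \emph{statistically
equivalent} if they give the same finite expectation to
$\int_0^T \! \int_Q g \varphi \dx \dt$ whenever
$\varphi \in C^\infty_c((0,T) \times Q)$ and $g$ is one of
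\[
\vr, \qquad \vm, \qquad 1_{\vr > 0} \frac{|\vm|^2}{\vr}, \qquad P(\vr), \qquad
1_{\vr > 0} \frac{\mathbb{J}_{x_0} \vm \cdot \vm}{\vr} \quad (x_0 \in \R^d).
\]
Here $\mathbb{J}_{x_0}(x) = |x - x_0|^2 \I - (x - x_0) \otimes (x - x_0)$.
\end{Definition}

The limit is compared with a weak martingale solution
$\widetilde U = (\widetilde\vr, \widetilde\vm)$ of the \emph{stochastic Euler
system}
\begin{equation} \label{SE}
\D \widetilde\vr + \Div \widetilde\vm \dt = 0, \qquad
\D \widetilde\vm + \Div \Big( \frac{\widetilde\vm \otimes \widetilde\vm}{\widetilde\vr} \Big) \dt
+ \Grad p(\widetilde\vr) \dt = \sum_{i \geq 1} \mathbf{G}_i \, \D W_i .
\end{equation}
The $W_i$ are independent Wiener processes. The coefficients $\mathbf{G}_i$ are
progressively measurable, may depend on $\widetilde U$, and are such that
$\int_0^T \sum_i \| \mathbf{G}_i \|^2_{W^{-\ell,2}(Q)} \dt$ has finite
expectation for some $\ell$.

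Suppose that $\cV$ is statistically equivalent to such a solution, and write
$K_T = (0,T) \times K$ for compact $K \subset Q$. The main result of \cite{FH}
(Theorems 5.3 and 5.7 of the January 2021 preprint) consists of three
assertions.
\begin{enumerate}[(I)]
\item $\cV$ is a statistical solution of the deterministic Euler system:
$\cV$--a.a.\ trajectories solve \eqref{SE} with $\mathbf{G}_i = 0$ in the sense
of distributions.
\item The sequence $(U_n)$ S--converges along $(N_k)$, cf.\ Feireisl
\cite[Theorem 2.4]{Fei}. That is,
\[
\frac{1}{N_k} \sum_{n=1}^{N_k} b(U_n) \to \int_{\cT} b(U) \, \D \cV(U)
\quad \text{in } L^1(K_T)
\]
for all $b \in C_c(\R^{1+d})$ and all compact $K \subset Q$.
\item If the barycenter $\Ov U = (\Ov\vr, \Ov\vm) = \int_{\cT} U \, \D\cV$ is a
weak solution of the Euler system, then $\cV = \delta_{\Ov U}$ and
\[
\frac{1}{N_k} \# \Big\{ n \leq N_k \ \Big| \
\| \vr_n - \Ov\vr \|_{L^\gamma(K_T)} + \| \vm_n - \Ov\vm \|_{L^q(K_T)} > \ep \Big\} \to 0
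\]
for all $\ep > 0$ and all compact $K \subset Q$.
\end{enumerate}

The proof in \cite{FH} adds measure--valued components to $\cT$ and applies the
Jakubowski--Skorokhod theorem. It then constructs a random Reynolds defect
measure, shows that it is finite, and removes it by a Liouville theorem. Strong
convergence is taken from earlier work of Feireisl and Hofmanov\'a \cite{FH20}
and Feireisl \cite{Fei}, and (III) requires a second defect. Defect measures are
also the tool in related work on the complete Euler system, see Chaudhuri
\cite{Cha} and the survey by Feireisl \cite{Fei26}. We know of no other proof of
(I)--(III).

Here we stay with the original measures and use the fact that the mean of a
convex lower semicontinuous (l.s.c.) functional cannot jump upwards in the
limit. For a suitable test function, the functional
\[
\text{momentum residual} \ - \ \text{local energy} \ + \ \text{small multiple of the relative energy}
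\]
is convex. The local energy enters with a minus sign, so its mean cannot jump
downwards either. Each of (I), (II), (III) then follows from one more choice of
a convex functional.

Several ingredients are borrowed. Convexity of the momentum flux, radial test
fields, and the reduction from convex bodies to balls are the ideas of
\cite{FH20, FH}. The logarithmic cut--off is the classical one from capacity
theory. The use of a midpoint inequality to get strong convergence goes back to
Clarkson \cite{Cla}. See Visintin \cite{Vis} for strictly convex integrals, and
Ambrosio, Gigli, and Savar\'e \cite[Section 5.1]{AGS} for the analogous facts
about measures on a Hilbert space.

Section \ref{ns} lists what is needed from the equations. Fatou's lemma is
proved in Section \ref{sl}, and convergence of the energy in Section \ref{en}.
In Section \ref{lp} we deduce (I)--(III), as well as the variant with transport
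noise considered in \cite{FH}. Section \ref{cr} contains two remarks.

\section{Navier--Stokes system and momentum flux}
\label{ns}

\subsection{Convexity of the flux}

On the convex cone $\{ \vr > 0 \} \cup \{ 0 \} \subset \R^{1+d}$, define
\[
\F(U) = 1_{\vr > 0} \frac{\vm \otimes \vm}{\vr} + p(\vr) \I, \qquad
e(U) = {\rm trace}\, \F(U),
\]
and put $e = \infty$ elsewhere. The function $e$ is comparable to the energy
density and will be used in its place. Its relative version is
\[
e_\infty(U) = \vr |\vu - \vu_\infty|^2
+ d \big[ p(\vr) - p'(\vr_\infty)(\vr - \vr_\infty) - p(\vr_\infty) \big].
\]
The difference $e_\infty - e$ is affine in $U$, with bounded coefficients. By
Young's inequality,
\begin{equation} \label{young}
h(U) := |\vr|^\gamma + |\vm|^q \lesssim e(U) \lesssim 1 + e_\infty(U), \qquad
0 \leq e_\infty(U) \leq c_0 E(U \,|\, \vr_\infty, \vu_\infty),
\end{equation}
where $c_0 = \max\{2, d(\gamma - 1)\}$. For compact $K \subset Q$, let
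\[
X_K = L^q(K_T; \R^{1+d}), \qquad \cE_K(U) = \int_{K_T} e(U) \dx \dt .
\]

If the symmetric matrix $\A$ is positive definite, then
$\A : \F(U) = |\A^{1/2} \vm|^2/\vr + p(\vr) \, {\rm trace}\, \A$, extended by
$\infty$ off the cone, is non--negative, convex, and l.s.c.\ on $\R^{1+d}$. Now
let $\A(t,x)$ be bounded, measurable, and uniformly positive definite. By the
usual Fatou lemma,
\begin{equation} \label{convex}
U \mapsto \int_{K_T} \A : \F(U) \dx \dt + \Lambda(U)
\quad \text{is convex and l.s.c.\ on } X_K
\end{equation}
for any continuous affine $\Lambda$. Such functionals take the value $\infty$
exactly where $\cE_K$ does.

\subsection{Weak solutions}

All we require of a weak solution is that $U_n \in \cT$, $\vr_n \geq 0$,
$M_n < \infty$, and that \eqref{NS} holds in the sense of distributions. Initial
and boundary conditions play no role, nor does an energy inequality. For
$\bfphi \in C^\infty_c((0,T) \times Q; \R^d)$ and $U$ of locally finite energy,
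the residual of the Euler momentum equation is
\[
\cR_{\bfphi}(U) = \int_0^T \!\! \int_Q
\big[ \vm \cdot \partial_t \bfphi + \F(U) : \Grad \bfphi \big] \dx \dt .
\]
By \eqref{NS}, $\cR_{\bfphi}(U_n) = \ep_n \int_0^T \! \int_Q
\mathbb{S}(\Grad \vu_n) : \Grad \bfphi \dx \dt$. Using \eqref{young} and
$|\mathbb{S}(\Grad \vu)|^2 \lesssim \mathbb{S}(\Grad \vu) : \Grad \vu$, we get
\begin{equation} \label{basic}
\| U_n \|^q_{X_K} + \cE_K(U_n) \leq c(K) (1 + M_n), \qquad
|\cR_{\bfphi}(U_n)| \leq c(\bfphi) \sqrt{\ep_n M_n}.
\end{equation}

\section{Statistical limit}
\label{sl}

Statistical limits exist for the standard reason, as in \cite{FH}. By
\eqref{young}, the trajectories $U_n$ with $M_n \leq M$ are bounded in
$L^\gamma(K) \times L^q(K)$ uniformly in time, for each compact $K \subset Q$.
By \eqref{NS}, their integrals against a fixed test function of $x$ are
uniformly $\frac12$--H\"older in time. By the Arzel\`a--Ascoli theorem they form
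a relatively compact subset of $\cT$, to which the empirical measures give mass
at least $1 - \Ov M/M$. Compact subsets of $\cT$ are metrizable, and a uniformly
tight sequence of Radon probability measures on a completely regular space with
this property has a narrowly convergent subsequence (Prokhorov's theorem, see
Bogachev \cite[Section 8.6]{Bog}).

From now on, fix any $\cV$ and $(N_k)$ satisfying \eqref{narrow}, and write
\[
\E_k [\Phi] = \frac{1}{N_k} \sum_{n=1}^{N_k} \Phi(U_n), \qquad
\E [\Phi] = \int_{\cT} \Phi(U) \, \D \cV(U).
\]
By \eqref{bound}, \eqref{basic}, and the Cauchy--Schwarz inequality,
\begin{equation} \label{means}
\sup_k \E_k \big[ \| U \|^q_{X_K} + \cE_K \big] < \infty, \qquad
\E_k \big[ |\cR_{\bfphi}| \big] \to 0.
\end{equation}

A \emph{cell of generation $j$} is a set of positive measure obtained by
intersecting $K_T$ with a dyadic cube of side $2^{-j}$ in $\R^{1+d}$. A cell is
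the product of a time interval and a subset of $K$, so the integral of $U$ over
it is a continuous function on $\cT$.

\begin{Lemma}[Fatou's lemma] \label{Lfatou}
If $\Phi : X_K \to (-\infty, \infty]$ is convex and l.s.c., then
\[
\Phi(\Ov U) \leq \E[\Phi] \leq \liminf_{k \to \infty} \E_k[\Phi].
\]
\end{Lemma}

\begin{proof}
Let $\iota(U) \in \R^{\mathbb N}$ list the integrals of $U$ over all cells. The
map $\iota$ is continuous on $\cT$, and it is injective and weakly continuous on
$X_K$. Since $\Phi$ has a continuous affine minorant, the functional
$\Phi_\delta = \Phi + \delta \| \cdot \|^q_{X_K}$, $\delta > 0$, is bounded
below. Its sublevel sets are bounded, closed, and convex, hence weakly compact.
Thus $\Phi_\delta \circ \iota^{-1}$, extended by $\infty$, has compact sublevel
sets, and so is l.s.c.\ on the metric space $\R^{\mathbb N}$. On a metric space,
the integral of an l.s.c.\ function bounded below is l.s.c.\ under narrow
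convergence (the portmanteau theorem, \cite[Section 5.1]{AGS}). By \eqref{means},
\[
\E[\Phi_\delta] \leq \liminf_{k \to \infty} \E_k[\Phi_\delta]
\leq \liminf_{k \to \infty} \E_k[\Phi] + c \delta .
\]
The case $\Phi = 0$ gives $\E[\| U \|^q_{X_K}] < \infty$, so $\Ov U$ and
$\E[\Phi]$ are well defined. Letting $\delta \to 0$ proves the second inequality
of the lemma. The first is Jensen's.
\end{proof}

In particular, $\cE_K(\Ov U) \leq \E[\cE_K] < \infty$ for every $K$. Hence
$\cR_{\bfphi}$ is defined at $\Ov U$ and is $\cV$--integrable.

\section{Convergence of the energy}
\label{en}

The geometry of $Q$ enters only through the following lemma.

\begin{Lemma} \label{Lfield}
For any compact $K \subset Q$ and any $\eta > 0$, there is
$\vv \in C^\infty_c(Q; \R^d)$ such that $\Grad \vv$ is symmetric and
$\Grad \vv \geq (1_K - \eta) \I$ in $Q$.
\end{Lemma}

\begin{proof}
Each point of $Q$ is strictly separated from $B$ by a hyperplane, and therefore
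lies outside some large closed ball containing $B$. So $K$ is a finite union of
compact sets, each disjoint from such a ball. Since the fields can be added and
$\eta$ is arbitrary, we may assume after a translation that
$B \subset \{ |x| \leq r_0 \}$ and $K \subset \{ |x| > r_0 \}$.

Take a smooth non--decreasing function $0 \leq \beta \leq 1$ that vanishes near
$[0, r_0]$ and satisfies $\beta(|x|) = 1$ near $K$. Take a smooth function $\chi$
with $\chi = 1$ on $(-\infty, 1]$, $\chi = 0$ on $[3, \infty)$, and
$-1 \leq \chi' \leq 0$. Put
\begin{equation} \label{field}
\vv(x) = \theta(|x|)\, x, \qquad \theta(r) = \beta(r) \chi(\eta \log r).
\end{equation}
The matrix $\Grad \vv = \theta \I + \theta' \, x \otimes x / |x|$ has the
eigenvalues $\theta \geq 0$ and
$\theta + r \theta' \geq \eta \beta \chi' \geq - \eta$. If $\eta$ is small, as
we may assume, then $\Grad \vv = \I$ on $K$.
\end{proof}

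\begin{Proposition}[No energy is lost] \label{Penergy}
Let $\nu$ be either $\cV$ or $\delta_{\Ov U}$, with expectation $\E_\nu$.
Suppose that
\begin{equation} \label{mean}
\E_\nu [\cR_{\psi \vv}] = 0 \quad \text{for all } \psi \in C^\infty_c(0,T), \
\vv \in C^\infty_c(Q; \R^d).
\end{equation}
Then $\E_k[\cE_K] \to \E_\nu[\cE_K]$ for every compact $K \subset Q$.
\end{Proposition}

\begin{proof}
Lemma \ref{Lfatou} gives $\liminf_k \E_k[\cE_K] \geq \E_\nu[\cE_K]$. For the
opposite bound, take $\vv$ from Lemma \ref{Lfield} and
$\psi \in C^\infty_c(0,T)$ with $0 \leq \psi \leq 1$ and
$\int_0^T (1 - \psi) \dt \leq \eta$. Let $w = 2\eta + 1 - \psi$ and
$L = K \cup {\rm supp}\, \vv$. The functional
\[
\Phi(U) = \cR_{\psi \vv}(U) - \cE_K(U) + \int_{L_T} w(t) \, e_\infty(U) \dx \dt
\]
has the form \eqref{convex} on $X_L$, with
\[
\A = \psi \Grad \vv + (w - 1_K) \I
\geq \big[ (1 - \psi)(1 - 1_K) + (2 - \psi) \eta \big] \I \geq \eta \I .
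\]
The last term of $\Phi$ is non--negative. By \eqref{young}, its value at $U_n$
is at most $c_0 M_n \| w \|_{L^1(0,T)}$, however large $L$ may be. Thus Lemma
\ref{Lfatou}, \eqref{bound}, and \eqref{means} yield
\begin{equation} \label{key}
\E_\nu[\cR_{\psi \vv}] - \E_\nu[\cE_K] \leq \E_\nu[\Phi]
\leq - \limsup_{k \to \infty} \E_k[\cE_K] + c_0 \Ov M (2T + 1) \eta .
\end{equation}
Now use \eqref{mean} and let $\eta \to 0$.
\end{proof}

\section{Limit problem}
\label{lp}

\subsection{From the stochastic to the deterministic Euler system}
\label{ito}

Let $\cV$ be statistically equivalent to a solution $\widetilde U$ of
\eqref{SE}. For $\xi \in \R^d$ we have
\[
\mathbb{J}_{\xi} + \mathbb{J}_{-\xi} - 2 \mathbb{J}_0 = 2 \big( |\xi|^2 \I - \xi \otimes \xi \big).
\]
Hence $1_{\vr > 0} (\vm \cdot \xi)^2/\vr$ is a linear combination of the
quantities in Definition \ref{D1}. By polarization, so is every entry of
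$\F(U)$. Therefore $\E[\cR_{\psi \vv}]$ equals the expectation of
\[
\cR_{\psi \vv}(\widetilde U) = - \sum_{i \geq 1} \int_0^T \psi \,
\langle \mathbf{G}_i, \vv \rangle \, \D W_i ,
\]
which is zero. So \eqref{mean} holds for $\nu = \cV$, and Proposition
\ref{Penergy} gives
\begin{equation} \label{energy}
\E_k[\cE_K] \to \E[\cE_K] \quad \text{for every compact } K \subset Q.
\end{equation}

Let $\bfphi$ be a test function supported in $K_T$, and let
$C > \sup |\Grad \bfphi|$. Both functionals $C \cE_K \pm \cR_{\bfphi}$ have the
form \eqref{convex}, so their maximum $C \cE_K + |\cR_{\bfphi}|$ is convex and
l.s.c. By Lemma \ref{Lfatou}, \eqref{means}, and \eqref{energy},
\[
C \, \E[\cE_K] + \E \big[ |\cR_{\bfphi}| \big]
\leq \liminf_{k \to \infty} \E_k \big[ C \cE_K + |\cR_{\bfphi}| \big] = C \, \E[\cE_K].
\]
Thus $\cR_{\bfphi} = 0$ $\cV$--a.s. The absolute value of the residual of the
equation of continuity is convex and continuous, and it vanishes at every $U_n$.
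By Lemma \ref{Lfatou}, it too vanishes $\cV$--a.s. Countably many test functions
suffice, and (I) follows.

\subsection{S--convergence}
\label{sconv}

For (II) and (III) we need uniform convexity of $e$.

\begin{Lemma} \label{Lunif}
For each $\eta > 0$ there is $C_\eta$ such that
\begin{equation} \label{unif}
h(U - V) \leq \eta \big[ e(U) + e(V) \big]
+ C_\eta \Big[ e(U) + e(V) - 2 e \Big( \frac{U + V}{2} \Big) \Big]
\end{equation}
for all $U, V \in \R^{1+d}$ with $e(U), e(V) < \infty$.
\end{Lemma}

\begin{proof}
Call the last bracket $D(U,V)$. It is positive for $U \neq V$: use strict
convexity of $p$ if the densities differ, and that of $|\vm|^2$ if they agree.
The linear map $(\vr, \vm) \mapsto (s \vr, s^{(\gamma+1)/2} \vm)$ multiplies both
$e$ and $h$ by $s^\gamma$. So we may assume $e(U) + e(V) = 1$, and then also
$h(U - V) \geq \eta$. Such pairs belong to the compact set
\[
\big\{ (U,V) \ \big| \ e(U) + e(V) \leq 1, \ h(U - V) \geq \eta \big\}.
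\]
On this set the midpoint has positive density, so it is a point of continuity of
$e$. Hence $D$ is l.s.c.\ on this set and has a positive minimum there, while
$h(U - V)$ is bounded.
\end{proof}

Fix $K$, and let $\Pi_j$ replace a function by its average on each cell of
generation $j$. The $\Pi_j$ are contractions of $X_K$, and $\Pi_j U \to U$ in
$X_K$. The functions $U$ and $(U + \Pi_j U)/2$ have the same cell averages. By
Jensen's inequality, $\cE_K$ is at least $\cE_K(\Pi_j U)$ at both of them. Thus
\eqref{unif} gives
\[
\int_{K_T} h(U - \Pi_j U) \dx \dt
\leq 2 \eta \, \cE_K(U) + C_\eta \big[ \cE_K(U) - \cE_K(\Pi_j U) \big].
\]
By \eqref{energy} and Lemma \ref{Lfatou} with $\Phi = \cE_K \circ \Pi_j$,
\[
\limsup_{k \to \infty} \E_k \Big[ \int_{K_T} h(U - \Pi_j U) \dx \dt \Big]
\leq 2 \eta \, \E[\cE_K] + C_\eta \, \E \big[ \cE_K - \cE_K \circ \Pi_j \big].
\]
Since $\cE_K$ is l.s.c.\ and $\cE_K \circ \Pi_j \leq \cE_K$, the last expectation
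tends to $0$ as $j \to \infty$, by dominated convergence. Letting then
$\eta \to 0$ and using H\"older's inequality, we obtain
\begin{equation} \label{cells}
\lim_{j \to \infty} \limsup_{k \to \infty} \E_k \big[ \| U - \Pi_j U \|_1 \big] = 0,
\end{equation}
where $\| \cdot \|_1$ is the norm of $L^1(K_T)$.

If $b$ is bounded and $1$--Lipschitz, then
\[
\begin{split}
\big\| \E_k[b(U)] - \E[b(U)] \big\|_1
&\leq \big\| \E_k[b(\Pi_j U)] - \E[b(\Pi_j U)] \big\|_1 \\
&\quad + \E_k \big[ \| U - \Pi_j U \|_1 \big] + \E \big[ \| U - \Pi_j U \|_1 \big].
\end{split}
\]
On each of the finitely many cells of generation $j$, the value of $b(\Pi_j U)$
is a bounded continuous function of $U \in \cT$. So the first term on the right
tends to $0$ as $k \to \infty$, by \eqref{narrow}. The other two then disappear
as $j \to \infty$, by \eqref{cells} and dominated convergence. Every
$b \in C_c(\R^{1+d})$ is a uniform limit of bounded Lipschitz functions, and (II)
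follows. This establishes the first part of the main result.

\begin{Theorem}[{\cite[Theorem 5.3]{FH}}] \label{T1}
Let $B$ be compact and convex, and let $\cV$ be a statistical limit of weak
solutions of \eqref{NS} satisfying \eqref{bound}. If $\cV$ is statistically
equivalent to a solution of \eqref{SE}, then {\rm (I)} and {\rm (II)} hold.
\end{Theorem}

\subsection{Deterministic limit}

Suppose that $\Ov U$ is a weak solution of the Euler system. Then \eqref{mean}
holds for $\nu = \delta_{\Ov U}$. Proposition \ref{Penergy} and Lemma
\ref{Lfatou} give, respectively,
\[
\E_k[\cE_K] \to \cE_K(\Ov U), \qquad
\liminf_{k \to \infty} \E_k \Big[ \cE_K \Big( \frac{U + \Ov U}{2} \Big) \Big] \geq \cE_K(\Ov U).
\]
Integrate \eqref{unif} with $V = \Ov U$ over $K_T$ and apply $\E_k$. Letting
first $k \to \infty$ and then $\eta \to 0$, we get
\begin{equation} \label{strong}
\frac{1}{N_k} \sum_{n=1}^{N_k} \Big( \| \vr_n - \Ov\vr \|^\gamma_{L^\gamma(K_T)}
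+ \| \vm_n - \Ov\vm \|^q_{L^q(K_T)} \Big) \to 0 .
\end{equation}
Chebyshev's inequality yields the limit stated in (III). H\"older's inequality
yields $\E_k[\| U - \Ov U \|_1] \to 0$, which is the form given in
\cite[Theorem 5.7]{FH}. Finally, $\E[\| U - \Ov U \|_1] = 0$ for every $K$ by
Lemma \ref{Lfatou}. Weakly continuous trajectories that agree a.e.\ are equal,
so $\cV = \delta_{\Ov U}$. Statistical equivalence was not used, and we can state
the second part without it.

\begin{Theorem}[{cf.\ \cite[Theorem 5.7]{FH}}] \label{T2}
Let $B$ be compact and convex, and let $\cV$ be a statistical limit of weak
solutions of \eqref{NS} satisfying \eqref{bound}. If $\Ov U$ is a weak solution
of the Euler system, then $\cV = \delta_{\Ov U}$, and \eqref{strong} holds for
every compact $K \subset Q$. In particular, {\rm (III)} holds.
\end{Theorem}

\subsection{Transport noise of Stratonovich type}

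The proof of the main result is complete. The same inequality \eqref{key} also
covers its variant in \cite{FH}, where $Q = \R^2$ and the momentum equation in
\eqref{SE} has the additional force
$(\sigma \cdot \Grad) \widetilde\vm \circ \D W_0$. Here $\sigma \in \R^2$ is
constant and $W_0$ is another independent Wiener process. As in \cite{FH}, we
assume that
$\int_0^T \big( \psi \int_Q \widetilde\vm \cdot (\sigma \cdot \Grad) \vv \dx \big)^2 \dt$
has finite expectation for all test functions $\psi$, $\vv$.

The It\^o correction is $\frac12 (\sigma \cdot \Grad)^2 \widetilde\vm \dt$. With
$\vm_\infty$ the constant value of $\vr_\infty \vu_\infty$ at infinity, the
argument of Section \ref{ito} now gives
\[
\E[\cR_{\psi \vv}] = - \frac12 \, \E \Big[ \int_0^T \!\! \int_{\R^2}
\psi \, (\vm - \vm_\infty) \cdot (\sigma \cdot \Grad)^2 \vv \dx \dt \Big].
\]
As there is no obstacle, the field \eqref{field} with $\beta \equiv 1$ and small
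$\eta$ satisfies Lemma \ref{Lfield}. Its second derivatives are
$O(\eta/|x|)$ and are supported in the annulus
$Z = \{ 1 \leq \eta \log |x| \leq 3 \}$, where $\vu_\infty$ is constant. From
$|\vm - \vr \vu_\infty|^2 \leq \vr e_\infty$ and
$|\vr - \vr_\infty| \lesssim \sqrt{e_\infty} + e_\infty$ we get
$|\vm - \vm_\infty| \lesssim \sqrt{e_\infty} + e_\infty$ on $Z$. Moreover,
$\int_Z |x|^{-2} \dx = 4\pi/\eta$, and
$\E [ \int_{Z_T} e_\infty \dx \dt ] \leq c_0 T \Ov M$ by Lemma \ref{Lfatou}.
For $0 \leq \psi \leq 1$, Young's inequality gives
\[
\big| \E[\cR_{\psi \vv}] \big| \lesssim
\E \Big[ \int_{Z_T} \Big( \eta^{1/2} e_\infty + \frac{\eta^{3/2}}{|x|^2} \Big) \dx \dt \Big]
\lesssim \eta^{1/2}.
\]
Letting $\eta \to 0$ in \eqref{key}, we recover \eqref{energy}. This was the only
consequence of statistical equivalence used for (I) and (II).

\begin{Theorem}[{\cite[Theorem 5.4]{FH}}] \label{T3}
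For $Q = \R^2$, Theorem \ref{T1} remains valid when the above transport noise is
added to \eqref{SE}.
\end{Theorem}

\section{Concluding remarks}
\label{cr}

\begin{itemize}
\item {\bf The hypothesis.} In Theorem \ref{T1}, the stochastic system serves
only to produce the averaged momentum equation \eqref{mean} for $\nu = \cV$.
Conversely, (I) implies that equation. A statistical limit therefore solves the
Euler system almost surely if and only if it does so in the mean.

\item {\bf General obstacles.} No boundary condition was used. If $B$ is any
compact set, one may restrict all fields to the complement of its convex hull,
and Theorems \ref{T1} and \ref{T2} hold in that region.
\end{itemize}

\end{document}
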